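\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Noether numbers and cyclic subgroups]{A short proof that groups with large Noether number are almost cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic not dividing the order of a finite group $G$, the largest degree $\beta(G)$ needed to generate a ring of polynomial invariants of $G$ is at most $|G|$. Heged\H us, Mar\'oti and Pyber showed that $G$ has a characteristic cyclic subgroup whose index is bounded in terms of $n(G)=|G|/\beta(G)$. We give a short proof of their theorem, based on covering $G$ by cosets of stabilizers of vectors. We recover their bound $n(G)^{10}$ for solvable groups and obtain the polynomial bound $n(G)^{80}$ in general. We also show that $\beta(S)\leq |S|^{39/40}$ for every non-Abelian finite simple group $S$, the alternating groups included.
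\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group and $F$ is a field whose characteristic does not divide $|G|$. For a finite dimensional $FG$-module $V$, write $\beta(G,V)$ for the least $d$ such that the invariants of degree at most $d$ generate the algebra $F[V]^G$. The \emph{Noether number} $\beta(G)$ is the supremum of $\beta(G,V)$ over all $V$, and the \emph{Noether index} is $n(G)=|G|/\beta(G)$. Extending scalars does not change $\beta(G,V)$, so in proving upper bounds we may and do take $F$ algebraically closed.

The inequality $n(G)\geq 1$ is due to Noether \cite{noether} in characteristic $0$ and to Fleischmann \cite{fleischmann} and Fogarty \cite{fogarty} in general. Following work of Schmid \cite{schmid}, it was improved to $n(G)\geq 4/3$ for non-cyclic groups by Domokos and Heged\H us \cite{DH} and by Sezer \cite{sezer}. Cziszter and Domokos \cite{CzD} showed that, with four exceptions, a group with $n(G)\leq 2$ has a cyclic subgroup of index at most $2$.

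Heged\H us, Mar\'oti and Pyber \cite[Theorem 1.1]{HMP} proved that every $G$ has a characteristic cyclic subgroup of index at most $n(G)^{10\log_2 k}$, where $k$ is the largest among $2^{10}$ and the degrees of the non-Abelian alternating composition factors of $G$. For solvable groups they obtained the exponent $10$. They asked whether some absolute exponent works for all groups. We give a simpler proof of their theorem, and the proof also answers this question.

\begin{theo}
\label{main}
Every finite group $G$ has a characteristic cyclic subgroup of index at most $n(G)^{80}$. For solvable $G$ the exponent $80$ can be replaced by $10$.
\end{theo}

Since $10\log_2k\geq 100$, this contains \cite[Theorem 1.1]{HMP}. For non-solvable groups we need the next estimate. It was proved in \cite[Theorem 1.3]{HMP} for sporadic groups and groups of Lie type, and left open there for alternating groups of large degree.

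\begin{theo}
\label{simple}
Every non-Abelian finite simple group $S$ satisfies $|S|\leq n(S)^{40}$.
\end{theo}

Both results come from one elementary degree bound. Let $s(G)$ be the largest integer $s$ such that every irreducible $FG$-module contains a non-zero vector whose stabilizer has order at least $s$.

\begin{theo}
\label{stabilizer}
With $s=s(G)$ we have
\[
\beta(G)\leq \frac{|G|}{s}\Bigl(1+\frac12+\cdots+\frac1s\Bigr).
\]
Consequently $n(G)\geq s(G)^{2/5}$.
\end{theo}

The proof joins two known ideas. One is the identity in Benson's version of Fogarty's argument (see \cite[Section 3.8]{DK}). The other is the greedy covering behind the bound of van Emde Boas and Kruyswijk \cite{EBK} for the Davenport constant (see also \cite[Theorem 1.1]{AGP}). For Abelian $G$ we have $s(G)=|G|/\exp(G)$, and Theorem \ref{stabilizer} is essentially their bound.

The argument of \cite{HMP} is shortened in three places. First, Theorem \ref{stabilizer} replaces all the zero-sum theory used there, in particular the analysis of affine groups by the methods of \cite{CzD}. Second, one short induction treats solvable and non-solvable groups together. It takes the place of the P\'alfy--Wolf theorem, the induction over permutation groups and the study of almost simple groups. Third, the groups of Lie type other than $\PSL(2,q)$ are handled by a single calculation, with no table of $p$-ranks and no appeal to the list of minimal simple groups.

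All the invariant theory we need is proved below. From general group theory we quote two textbook theorems, due to Gasch\"utz and to Horo\v sevski\u\i. As in \cite{HMP}, the non-solvable case depends on the classification of finite simple groups, which enters only in Section \ref{simplesection}.

\section{Elementary Abelian and affine groups}
\label{affinesection}

In this section we prove Theorem \ref{stabilizer} and apply it to two families of groups. Put $L=F[V]$ and $R=L^G$, and let $L_+$ and $R_+$ be their parts of positive degree. Averaging over $G$ is an $R$-linear projection of $L$ onto $R$ which maps $L_+R_+$ into $R_+^2$. Hence
\begin{equation}
\label{criterion}
\beta(G,V)\leq d\ \text{ if all homogeneous invariants of degree $>d$ lie in $L_+R_+$.}
\end{equation}

When all the subgroups $H_i$ are trivial, the next lemma is that of Fogarty and Benson.

\begin{lemm}
\label{cover}
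Let $f_1,\ldots,f_d\in L_+$, and let $H_i\leq G$ fix $f_i$ for each $i$. If $G=H_1g_1\cup\cdots\cup H_dg_d$ for some $g_1,\ldots,g_d\in G$, then $f_1\cdots f_d\in LR_+$.
\end{lemm}

\begin{proof}
If $g\in H_ig_i$, then $gg_i^{-1}f_i=f_i$. Therefore
\[
0=\sum_{g\in G}\prod_{i=1}^d\bigl(f_i-gg_i^{-1}f_i\bigr)
=\sum_{I\subseteq\{1,\ldots,d\}}(-1)^{|I|}\Bigl(\prod_{i\notin I}f_i\Bigr)\sum_{g\in G}g\Bigl(\prod_{i\in I}g_i^{-1}f_i\Bigr).
\]
The term with $I=\emptyset$ is $|G|f_1\cdots f_d$, and all other terms lie in $LR_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stabilizer}]
Since $s$ is the order of a subgroup, $m=|G|/s$ is an integer. Put $h_s=1+\frac12+\cdots+\frac1s$ and $d=\lfloor mh_s\rfloor$. The module $V^*$ is a direct sum of irreducible modules, and each of these is spanned by an orbit of length at most $m$. So we may choose the variables of $L$ to have stabilizers of index at most $m$. By \eqref{criterion} it suffices to show that any product $x_1\cdots x_d$ of variables, not necessarily distinct, lies in $LR_+$.

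For $i=1,\ldots,d$ in turn, choose a right coset of the stabilizer of $x_i$ which covers as many new elements of $G$ as possible. Let $u_i$ be the number of elements left uncovered after step $i$. Then $u_0=ms$ and $u_{i-1}-u_i\geq\lceil u_{i-1}/m\rceil$. If $u_d\geq1$, then the usual count for greedy coverings (cf.\ \cite{lovasz}) gives
\[
d\leq\sum_{i=1}^d\frac{u_{i-1}-u_i}{\lceil u_{i-1}/m\rceil}
\leq\sum_{j=2}^{ms}\frac1{\lceil j/m\rceil}=mh_s-1<d,
\]
which is absurd. So the cosets cover $G$, and Lemma \ref{cover} applies.

We have shown that $n(G)\geq s/h_s$, and it remains to see that $h_s\leq s^{3/5}$. This holds for $s=1$ and $s=2$. It follows for $s\geq3$ by induction, because then $s^{3/5}-(s-1)^{3/5}\geq\frac35s^{-2/5}\geq 1/s$.
\end{proof}

\begin{coro}
\label{basic}
\leavevmode
\begin{enumerate}
\item[(i)] If $E$ is a non-cyclic elementary Abelian $p$-group, then $|E|\leq n(E)^5$.
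\item[(ii)] If a group $K$ acts faithfully on a group $M$ of prime order $p$, then $|K|\leq n(M\rtimes K)^{5/2}$.
\end{enumerate}
\end{coro}

\begin{proof}
By Theorem \ref{stabilizer} we need only show that $s(E)\geq|E|^{1/2}$ and $s(M\rtimes K)\geq|K|$.

The kernel of an irreducible representation of $E$ has order at least $|E|/p\geq|E|^{1/2}$. This gives (i).

In an irreducible module for $M\rtimes K$ take an eigenvector $w$ of $M$. If $M$ fixes $w$, we are done, as $p>|K|$. Otherwise the vectors $gw$ with $g\in K$ afford distinct characters of $M$. Their sum is then non-zero, and it is fixed by $K$.
\end{proof}

We also need two standard reductions. From the next section on they are used without further mention.

\begin{lemm}[Schmid \cite{schmid}, Sezer \cite{sezer}]
\label{reduction}
If $H\leq G$ and $N\trianglelefteq G$, then $n(G)\geq n(H)\geq1$ and $n(G)\geq n(N)\,n(G/N)$.
\end{lemm}

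\begin{proof}
A homogeneous invariant of degree greater than $|G:H|\beta(H)$ is a sum of products of more than $|G:H|$ elements of $L_+^H$. It lies in $L_+R_+$ by Lemma \ref{cover}, applied to the cosets of $H$. So $\beta(G)\leq|G:H|\beta(H)$ by \eqref{criterion}, that is, $n(G)\geq n(H)$. In particular $n(H)\geq n(1)=1$.

Let $W$ be the sum of the homogeneous components of $L^N$ of degrees $1,\ldots,\beta(N)$. The natural map $\Sym(W)\to L^N$ is surjective and $G/N$-equivariant. By averaging, it maps $\Sym(W)^{G/N}$ onto $R$. Hence $\beta(G)\leq\beta(N)\beta(G/N)$.
\end{proof}

\section{Supersolvable groups}

We begin with nilpotent groups. The statement and the use of the Frattini subgroup are those of \cite[Proposition 3.1]{HMP}.

\begin{prop}
\label{nilpotent}
A nilpotent group $G$ has a characteristic cyclic subgroup of index at most $n(G)^5$.
\end{prop}

\begin{proof}
As $G$ is the direct product of its Sylow subgroups, we may assume that it is a $p$-group. Let $C$ be the first cyclic term of the Frattini series $G\geq\Phi(G)\geq\Phi(\Phi(G))\geq\cdots$. The factors $E_i$ above $C$ are non-cyclic and elementary Abelian. By Corollary \ref{basic}(i), $|G:C|\leq\prod_i n(E_i)^5\leq n(G)^5$.
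\end{proof}

Write $\Fit(G)$ for the Fitting subgroup. We use Gasch\"utz's theorem in the following form (see \cite[III.4.2--4.5]{huppert}). If $G$ is solvable, then $\Fit(G)/\Phi(G)$ is a direct product of minimal normal subgroups of $G/\Phi(G)$, and it has a complement in $G/\Phi(G)$ which acts faithfully on it.

\begin{prop}
\label{supersolvable}
A supersolvable group $G$ has a characteristic cyclic subgroup of index at most $n(G)^{15/2}$.
\end{prop}

\begin{proof}
By Proposition \ref{nilpotent}, applied to $\Fit(G)$, it suffices to prove that $|G:\Fit(G)|\leq n(G)^{5/2}$. By Gasch\"utz's theorem,
\[
G/\Phi(G)=(M_1\times\cdots\times M_r)\rtimes K,
\]
where $K\cong G/\Fit(G)$ acts faithfully and the $M_i$ are minimal normal subgroups. These have prime order, since $G$ is supersolvable. For $0\leq i\leq r$ put $K_i=C_K(M_1\cdots M_i)$ and $G_i=M_{i+1}\cdots M_rK_i$. Then $K_0=K$ and $K_r=1$, and $G_{i-1}$ maps onto $M_i\rtimes(K_{i-1}/K_i)$ with kernel $G_i$. By Corollary \ref{basic}(ii),
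\[
|K|=\prod_{i=1}^r|K_{i-1}/K_i|\leq\prod_{i=1}^r n(G_{i-1}/G_i)^{5/2}\leq n(G)^{5/2}.\qedhere
\]
\end{proof}

\section{A reduction to simple groups}

Horo\v sevski\u\i's theorem states that every automorphism of a non-trivial finite group $N$ has order less than $|N|$. An elementary proof is given in \cite[Corollary 3.3]{isaacs}.

\begin{theo}
\label{induction}
Let $c\geq5$, and suppose that $|S|\leq n(S)^c$ for every non-Abelian composition factor $S$ of $G$. Then $G$ has a characteristic cyclic subgroup of index at most $n(G)^{2c}$.
\end{theo}

\begin{proof}
We use induction on $|G|$, the case $G=1$ being clear. Consider the normal subgroups of $G$ which have a $G$-invariant series with cyclic factors. A product of two of them is again one, so there is a largest, say $Y$. It is characteristic and supersolvable, and $G/Y$ has no non-trivial cyclic normal subgroup.

Suppose that $Y\neq1$. The cyclic subgroup of $G/Y$ given by induction is trivial, so $|G/Y|\leq n(G/Y)^{2c}$. By Proposition \ref{supersolvable}, $Y$ has a characteristic cyclic subgroup $C$ with $|Y:C|\leq n(Y)^{2c}$. Then $C$ is characteristic in $G$ and $|G:C|\leq n(G)^{2c}$.

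Now suppose that $Y=1$, so that $G$ has no non-trivial cyclic normal subgroup. Let $N$ be a minimal normal subgroup of $G$. It is either non-cyclic elementary Abelian or a direct product of non-Abelian simple groups. By Corollary \ref{basic}(i) or by hypothesis, $|N|\leq n(N)^c$. Induction applied to $G/N$ gives a normal subgroup $D=N\langle g\rangle$ of $G$ with $|G:D|\leq n(G/N)^{2c}$.

We claim that $g$ has order at most $|N|$. By the minimality of $N$, either $N\leq Z(D)$ or $N\cap Z(D)=1$. In the first case $D$ is Abelian, and its $|N|$-th powers form the cyclic group $\langle g^{|N|}\rangle$. This group is normal in $G$, so $g^{|N|}=1$. In the second case $Z(D)$ embeds in $D/N$, so it is a cyclic normal subgroup of $G$ and is trivial. Any power of $g$ which centralizes $N$ lies in $Z(D)$. Thus $\langle g\rangle$ acts faithfully on $N$, and Horo\v sevski\u\i's theorem proves the claim.

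It follows that
\[
|G|\leq|N|^2\,|G:D|\leq n(N)^{2c}\,n(G/N)^{2c}\leq n(G)^{2c},
\]
so the trivial subgroup has the required index.
\end{proof}

\section{Simple groups}
\label{simplesection}

Let $S$ be a non-Abelian finite simple group. We show that $|S|\leq n(S)^{40}$. As in \cite{HMP}, we mostly pass to a subgroup $P$ of prime power order. Proposition \ref{nilpotent} gives $|P|/\exp(P)\leq n(P)^5\leq n(S)^5$, so it is enough to find such a $P$ with
\begin{equation}
\label{sylow}
|S|\leq\bigl(|P|/\exp(P)\bigr)^8.
\end{equation}

\subsection{The case of groups of Lie type}
\label{lie}
We regard $B_2(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL(2,9)$, $\PSU(3,3)$ and $\PSL(2,8)$, and leave the Tits group to Section \ref{sporadic}. Let $P$ be a Sylow subgroup of $S$ for the defining characteristic $p$.

First let $S=\PSL(2,q)$. If $q>p$, then $P$ is non-cyclic elementary Abelian of order $q$, and $|S|<q^3\leq n(S)^{15}$ by Corollary \ref{basic}(i). If $q=p=2t+1\geq5$, then $S$ contains a Frobenius group $Z_p\rtimes Z_t$, and $|S|=t(2t+1)(2t+2)<t^6\leq n(S)^{15}$ by Corollary \ref{basic}(ii).

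In all other cases $S$ arises from a simple adjoint algebraic group of rank $r\geq2$, with $N$ positive roots, say. The order formulas \cite[Section 2.2]{GLS} give
\[
|P|=q^N\quad\text{and}\quad|S|\leq q^{2N+r},
\]
where $q\geq p$ is the field parameter. (For the Suzuki and Ree groups, $q^2$ is the size of the field.) Counting the roots of heights $1$ and $2$ gives $N\geq2r-1\geq3$. So $r\leq2N/3$ and $|S|\leq q^{8N/3}$.

Let $U_i$ be the subgroup of the algebraic group generated by the root subgroups of height at least $i$. We may assume that $P\leq U_1$. By Chevalley's commutator formula \cite[Theorem 1.12.1]{GLS}, $U_{2i}$ is normal in $U_i$ and the quotient is generated by commuting elements of order dividing $p$. So $x\in U_i$ implies $x^p\in U_{2i}$. The heights of the $N$ positive roots form an interval in which $1$ occurs at least twice, so $U_N=1$. As $N\geq3$, we get
\[
\exp(P)\leq p^{\lceil\log_2N\rceil}\leq q^{2N/3}.
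\]
Thus $|P|/\exp(P)\geq q^{N/3}$, and \eqref{sylow} holds.

\subsection{The case of the sporadic groups and the Tits group}
\label{sporadic}
The groups $\mathrm{M}_{11}$ and $\mathrm{J}_1$ have order less than $8^8$, and have elementary Abelian subgroups of orders $9$ and $8$ respectively. For them Corollary \ref{basic}(i) suffices. For the other groups let $P$ be a Sylow $2$-subgroup, or a Sylow $5$-subgroup if $S=\mathrm{Ly}$. Then \eqref{sylow} is read off from the group orders and element orders in the Atlas \cite{atlas}, as follows.
\[
\begin{array}{lccc}
S&|P|\geq&\exp(P)\leq&|S|\leq\\ \hline
\mathrm{M}_{12}&2^{6}&2^3&2^{24}\rule{0pt}{2.5ex}\\
\mathrm{M}_{22},\ \mathrm{M}_{23},\ \mathrm{M}_{24},\ \mathrm{J}_2,\ \mathrm{J}_3,\ \mathrm{HS},\ \mathrm{McL},\ \mathrm{He}&2^{7}&2^3&2^{32}\\
\mathrm{Co}_3,\ \mathrm{Suz},\ \mathrm{Ru},\ \mathrm{O'N},\ {}^2F_4(2)'&2^{9}&2^4&2^{40}\\
\mathrm{Co}_1,\ \mathrm{Co}_2,\ \mathrm{Fi}_{22},\ \mathrm{Fi}_{23},\ \mathrm{HN},\ \mathrm{Th},\ \mathrm{J}_4&2^{14}&2^4&2^{80}\\
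\mathrm{Fi}_{24}',\ \mathrm{B}&2^{21}&2^5&2^{128}\\
\mathrm{M}&2^{46}&2^5&2^{328}\\
\mathrm{Ly}&5^{6}&5^2&5^{32}
\end{array}
\]

\subsection{The case of alternating groups}
\label{alternating}
Let $S=A_k$ with $k\geq5$. Here we apply Theorem \ref{stabilizer} to $S$ itself. The characteristic of $F$ is $0$ or exceeds $k$, so the irreducible modules of the symmetric group $S_k$ are the Specht modules \cite[Sections 4 and 11]{james}. Let $X$ and $Y$ be the row and column groups of a tableau of shape $\lambda$. The Specht module of shape $\lambda$ is a direct summand of the permutation module on the cosets of $X$, so it has a non-zero vector fixed by $X$. It also has a non-zero vector, a polytabloid, on which $Y$ acts by the sign character.

Writing $(i,j)$ for the cell in row $i$ and column $j$, we have $|X||Y|=\prod_{(i,j)\in\lambda}ij$. Among any $t$ cells, one has a coordinate at least $\sqrt t$. So the $t$-th smallest factor of this product is at least $\sqrt t$, and $|X||Y|\geq\sqrt{k!}$. Hence every irreducible $FS_k$-module has a non-zero vector fixed by a subgroup $H\leq A_k$ of order at least $\frac12(k!)^{1/4}$, namely $X\cap A_k$ or $Y\cap A_k$.

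Let $W$ be an irreducible $FA_k$-module and $\tau$ a transposition. The induced module $W\oplus\tau W$ contains a non-zero vector $w+\tau w'$ fixed by such an $H$. Then $H$ fixes $w$ and $\tau H\tau$ fixes $w'$, and one of $w,w'\in W$ is non-zero. Thus $s(S)\geq\frac12(k!)^{1/4}$, and Theorem \ref{stabilizer} gives
\[
|S|\leq8\,s(S)^4\leq8\,n(S)^{10}.
\]
Since $S$ contains $Z_2\times Z_2$, we have $n(S)^5\geq4$ by Corollary \ref{basic}(i). Therefore $|S|\leq n(S)^{20}$.

\section{Proofs of the two main results}

\begin{proof}[Proof of Theorem \ref{simple}]
By the classification of finite simple groups, Sections \ref{lie}, \ref{sporadic} and \ref{alternating} cover all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{simple} we may apply Theorem \ref{induction} with $c=40$. A solvable group has no non-Abelian composition factor, so for it we may take $c=5$.
\end{proof}

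\section{Questions}

The group $Z_2\times Z_2$ has Noether index $4/3$ and no non-trivial characteristic cyclic subgroup. So neither exponent in Theorem \ref{main} can be lowered below $\log4/\log(4/3)\approx4.82$.

\begin{question}
Does every finite group $G$ have a characteristic cyclic subgroup of index at most $n(G)^5$?
\end{question}

\begin{question}
Can Theorem \ref{simple}, with some absolute exponent, be proved without the classification of finite simple groups?
\end{question}

\end{document}
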